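# The Optimal Exponent for Persuading Stable Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal observes the state of the world, signals to $2n$ agents, and selects a matching that must be stable under their posterior beliefs. Shaki, Gan and Kraus computed an optimal public policy in time $n^{O(d^2)}$ for non-degenerate instances with $d$ worlds. We give an algorithm with running time $n^{3d-1+o(1)}$. We also prove that the exponent $3d-1$ is optimal for all $d\ge 2$ if and only if exhaustive search for circuit satisfiability cannot be improved by an exponential factor. The algorithm needs only a bound on the number of ties that a belief can create, and under such a bound the number of worlds may be arbitrary. For $T$ agent types, we reduce the dependence on $T$ to $2^{T^2+O(T\log T)}$ for public persuasion and to $2^{T^2/2+O(T\log T)}$ for private persuasion. In both cases the power $T^2$ is optimal under the Satisfiability Hypothesis.

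## 1 Introduction

In Bayesian persuasion (Kamenica and Gentzkow, 2011), an informed principal influences decisions by committing to a way of revealing what she knows. In stable matching (Gale and Shapley, 1962), two groups of agents are paired so that no two would rather leave their partners for each other. Shaki, Gan and Kraus (2025), henceforth SGK, combined the two models. The agents' values depend on an unknown world, and the principal uses signals to make the matchings she likes stable.

The problem is NP-hard in general. SGK showed that it takes polynomial time in three cases: public signals with few agent types, private signals with few agent types, and public signals with few worlds on non-degenerate instances. We give faster algorithms, together with lower bounds, in all three cases.

| Setting | SGK | This paper | Lower bound |
|---|---|---|---|
| public, $d$ worlds, non-degenerate | $n^{6d^2+O(1)}$ | $n^{3d-1+o(1)}$ (Thm. 5.3) | exponent $3d-1$, if $\gamma=1$ (Thm. 5.10) |
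| public, at most $\tau$ ties, any $d$ | not covered | $(2dn^3)^\tau n^{2+o(1)}$ (Thm. 5.3) | exponent $3\tau+2$, if $\gamma=1$ (Thm. 5.10) |
| public, $T$ types | $2^{\Omega(T^2\log T)}$ variables | $2^{T^2+O(T\log T)}$ (Thm. 4.2) | $2^{T^{2-o(1)}}$, under SH (Thm. 6.2) |
| private, $T$ types | $2^{\Omega(T^2\log T)}$ variables | $2^{T^2/2+O(T\log T)}$ (Thm. 6.1) | $2^{T^{2-o(1)}}$, under SH (Thm. 6.2) |

*Table 1: Summary of results. Factors polynomial in $d$ and in the bit length are omitted. The constant $\gamma$ and the hypothesis SH are defined in Section 2.*

**Motivation.** In a ride-sharing or admissions market, the agents are many and the relevant scenarios may be few. The cost of adding one scenario then decides how detailed a model the principal can afford. We show that this cost is a factor of $n^3$, unless there is a breakthrough for circuit satisfiability.

### 1.1 Challenges and Contributions

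Let $e_d$ be the best exponent of $n$ for optimal public persuasion on non-degenerate instances with $d$ worlds. Let $\gamma\in[0,1]$ be the best constant for which satisfiability of circuits with $N$ inputs can be decided in time $2^{\gamma N}$ times a polynomial in the circuit size. Both are infima, and exhaustive search corresponds to $\gamma=1$.

- **The exponent for few worlds.** Our main result, Theorem 5.10, states without any hypothesis that
$$\gamma\,(3d-1)\le e_d\le 3d-1\quad(d\ge2),\qquad \lim_{d\to\infty}e_d/d=3\gamma .$$
The lower bound is the difficult part. A market has $n^3$ indifference hyperplanes but only $O(n^2)$ values, and a stable matching instance has at most $n^2$ rotations. A tight reduction must use almost all of both. Ours reads $3\log_2 n$ input bits from each free coordinate of the posterior, and $2\log_2 n$ further bits from the choice of matching, up to lower-order terms.

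- **One condition in place of two.** Few worlds and non-degeneracy are used only through a bound on the number of simultaneous ties. That bound alone gives polynomial time.

- **Few types.** We replace preference profiles by a record of which side prevents each pair of types from blocking. For private signals, this record can be optimized by dynamic programming.

### 1.2 Related Work

The model, the non-degeneracy condition, the use of transportation vertices and the notion of subtypes are due to SGK. Xu (2020) introduced hyperplane arrangements for public persuasion with few states. Restricting posteriors to vertices is also a known step (e.g., Castiglioni et al., 2020). Our algorithm for few worlds combines these ideas with the rotation method of Irving, Leather and Gusfield (1987).

With one world and arbitrary ties the problem is NP-hard (Iwama et al., 1999), so some restriction on ties is needed. Meeks and Rastegari (2020) studied agent types without uncertainty. Künnemann et al. (2019) proved fine-grained lower bounds for finding a stable matching under succinct preferences.

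Our main reduction borrows three ideas: realizing implications between rotations (Irving and Leather, 1986), using forbidden pairs as constraints (Dias et al., 2003), and evaluating a circuit with geometrically decreasing weights (Goldschlager, Shaw and Staples, 1982). Circuit satisfiability has served as a basis for lower bounds and equivalences in Abrahamson, Downey and Fellows (1995), Abboud et al. (2016) and Lampis (2024).

We avoid the Exponential Time Hypothesis and its strong form, because subexponential algorithms for 3-SAT were announced in 2026 (see Alman et al., 2026; MIT Hardness Group, 2026). To our knowledge, these algorithms do not give $\gamma<1$. Our main theorem is valid whatever the value of $\gamma$.

## 2 Preliminaries

There are two sets $A,B$ of $n$ agents and a set $\Omega$ of $d$ worlds, with a prior $\mu$ of full support. In world $\omega$, agent $x$ has value $v_x(y\mid\omega)$ for partner $y$, and the principal has utility $u(a,b\mid\omega)$ for the pair $(a,b)$. Both extend linearly to beliefs $p\in\Delta(\Omega)$.

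A matching $M$ is a bijection between $A$ and $B$, and $u(M\mid p)$ is the sum of the utilities of its pairs. A pair *blocks* $M$ if both members strictly prefer each other to their partners. A matching is *stable at $p$* if no pair blocks it when all agents hold belief $p$.

A *policy* gives, for each world, a finitely supported distribution over meta-signals $(g,M)$. In public persuasion every agent sees $(g,M)$. In private persuasion $g=(g_x)_{x\in A\cup B}$, and agent $x$ sees $(g_x,M)$. A policy is *stable* if the selected matching never has a blocking pair under the agents' posteriors. The task is to output a stable policy of maximum expected utility, together with that utility.

The principal's utilities are integers and all other data are rational. Every input number has at most $L$ bits. All algorithms are deterministic.

**Tools.** We use two known results.

**Fact 2.1** (Grötschel, Lovász and Schrijver, 1988, Chapter 6). Consider a feasible, bounded program $\max\{c^{\mathsf T}\lambda: H\lambda=b,\ \lambda\ge0\}$ with $r$ rows. Suppose that $b$ and each column, with its cost, have encoding length at most $\phi$. A *pricing routine* takes a vector $y$ and finds a column $j$ with $c_j>y^{\mathsf T}H_j$, or reports that there is none. An optimal solution with at most $r$ nonzero entries can be found with $\mathrm{poly}(r,\phi)$ time and calls to this routine.

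**Fact 2.2.** For strict preferences and $L$-bit integer weights, a maximum-weight stable matching can be found in time $n^{2+o(1)}\mathrm{poly}(L)$.

Indeed, stable matchings correspond to the closed sets of a rotation digraph with $O(n^2)$ vertices and arcs, which can be built in time $O(n^2)$, and their weight is additive over rotations (Gusfield, 1987; Irving, Leather and Gusfield, 1987). A maximum-weight closed set is found by one maximum flow (Picard, 1976). This takes almost-linear time (van den Brand et al., 2023, Theorem 1.1).

**Complexity benchmarks.** Let $\gamma$ be the infimum of all $\rho>0$ such that satisfiability of Boolean circuits with $N$ inputs and $K$ gates can be decided in time $2^{\rho N}K^{O(1)}$. Inputs count as gates, and all other gates have fan-in two. If $\gamma<1$, then $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ (Williams, 2013).

The *Satisfiability Hypothesis* (SH) of Stearns and Hunt (1990) says that, for every $\epsilon>0$, CNF formulas of length $\Lambda$ cannot be decided in time $O(2^{\Lambda^{1-\epsilon}})$.

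## 3 Structure of Optimal Policies

Both public algorithms use the linear programming form of concavification. An *outcome* is a pair $(p,M)$ with $M$ stable at $p$. A finite set $\mathcal C$ of outcomes is *complete* if, for every outcome $(p,M)$, some distribution on $\mathcal C$ has mean belief $p$ and mean utility at least $u(M\mid p)$.

**Lemma 3.1.** If $\mathcal C$ is complete, then an optimal solution of
$$\max\sum_{(p,M)\in\mathcal C}\lambda(p,M)\,u(M\mid p)\quad\text{subject to}\quad\sum_{(p,M)\in\mathcal C}\lambda(p,M)\,p=\mu,\quad\lambda\ge0\tag{1}$$
yields an optimal public policy.

*Proof.* A stable policy induces a distribution on outcomes with mean belief $\mu$. Replacing each outcome by its distribution on $\mathcal C$ gives a feasible solution of at least the same value.

Conversely, given $\lambda$, send $(p,M)$ in world $\omega$ with probability $\lambda(p,M)p(\omega)/\mu(\omega)$. This meta-signal has total probability $\lambda(p,M)$ and induces the posterior $p$. ∎

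Program (1) has only $d$ rows. By Fact 2.1, it suffices to find a complete set over which pricing is fast.

## 4 Small Number of Agent Types

### 4.1 A Type-Based Model

Each side is divided into $T$ types, whose sizes are given in binary. Values and utilities depend only on types. A matching is described by its *count matrix* $X$, where $X_{st}$ is the number of pairs of types $s$ and $t$. We fix one matching for each count matrix. An agent of type $s$, on either side, whose partner has type $t$ has *subtype* $(s,t)$.

Count matrices are the integer points of a transportation polytope. Let $\mathcal V$ be its vertex set. Every vertex is integral and is determined by a spanning tree of $K_{T,T}$ containing its support. Hence $|\mathcal V|=2^{O(T\log T)}$, and $\mathcal V$ can be listed in time $2^{O(T\log T)}\mathrm{poly}(L)$. Every count matrix is a convex combination of vertices whose supports lie within its own.

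An agent *declines* a type if, under its belief, it weakly prefers its partner to that type. An *orientation* $R$ assigns each of the $T^2$ pairs of opposite types to one of its two members. Let $R_s$ be the set of types $t$ such that $\{s,t\}$ is assigned to $s$.

**Observation 4.1.** For arbitrary individual beliefs, a matching is stable if and only if there is an orientation $R$ such that, for each type $s$, every agent of type $s$ declines every type in $R_s$.

Indeed, types $s$ and $t$ contain a blocking pair exactly when some agent of type $s$ does not decline $t$ and some agent of type $t$ does not decline $s$.

### 4.2 Efficient Algorithm for Small $T$

**Theorem 4.2.** An optimal public policy can be computed in time $2^{T^2+O(T\log T)}\mathrm{poly}(d,L)$.

*Proof.* For $X\in\mathcal V$ and an orientation $R$, let $\Pi(X,R)$ be the polytope of beliefs $p$ such that
$$v_s(t\mid p)\ge v_s(t'\mid p)\quad\text{for every subtype }(s,t)\text{ of }X\text{ and every }t'\in R_s.$$
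Let $\mathcal C$ consist of the pairs $(p,X)$ in which $p$ is a vertex of some $\Pi(X,R)$. These are outcomes by Observation 4.1.

Given any outcome $(p,M)$, choose an orientation $R$ witnessing its stability. Write the count matrix of $M$ as a convex combination of vertices $X$ with supports inside its own. Then $p\in\Pi(X,R)$ for each such $X$, so we may split $p$ into vertices of $\Pi(X,R)$. Utility is bilinear in $(p,X)$, so its mean is preserved. Thus $\mathcal C$ is complete.

Pricing amounts to maximizing $u(X\mid p)-y\cdot p$ over each of the $2^{T^2}|\mathcal V|$ polytopes. Each maximization is a linear program of size $\mathrm{poly}(T,d,L)$. ∎

## 5 Small Number of Worlds

We return to the model without types and consider public signals.

### 5.1 Non-degeneracy and Ties

**Definition 5.1** (SGK). For each agent $x$, choose an ordering $y_1,\dots,y_n$ of the other side and form the $n-1$ vectors $\big(v_x(y_i\mid\omega)-v_x(y_{i+1}\mid\omega)\big)_{\omega\in\Omega}$. An instance is *non-degenerate* if, for every choice of orderings, any $d$ of the resulting vectors, counted with multiplicity, are linearly independent.

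**Definition 5.2.** The *number of ties* at a belief $p$ is
$$\sum_{x\in A\cup B}\Big(n-\big|\{v_x(y\mid p)\}_y\big|\Big).$$
An instance *has at most $\tau$ ties* if this number is at most $\tau$ at every belief.

A non-degenerate instance has at most $d-1$ ties. To see this, sort every agent's list by value at $p$. Each tie gives a consecutive difference orthogonal to $p$, and $d$ independent vectors cannot all be orthogonal to $p$.

The converse fails. For example, let values be generic affine functions of $\tau$ numerical features of the world. The same argument shows that there are at most $\tau$ ties, however many worlds there are.

### 5.2 Efficient Algorithm for Few Ties

**Theorem 5.3.** Given $\tau$ and an instance with at most $\tau$ ties, an optimal public policy can be computed in time $(2dn^3)^\tau n^{2+o(1)}\mathrm{poly}(d,L)$. In particular, for fixed $d$, non-degenerate instances are solved in time $n^{3d-1+o(1)}\mathrm{poly}(L)$.

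*Proof.* Call a belief a *corner* if, for some $S\subseteq\Omega$ with $|S|\le\tau+1$, it is the unique solution of the following equations: it vanishes outside $S$, it sums to one, and it satisfies $|S|-1$ chosen indifference equations $v_x(y\mid p)=v_x(y'\mid p)$. There are fewer than $n^3$ indifference equations. So all corners are found by trying at most $2d(dn^3)^\tau$ systems, and each corner has $\mathrm{poly}(d,L)$ bits.

Let $(p,M)$ be an outcome. Consider the polytope of beliefs that preserve every weak preference holding at $p$. It contains $p$, and $M$ is stable throughout it. A vertex with support $S$ satisfies $|S|-1$ independent indifference equations that, together with the normalization, determine it on $S$. The rank of the indifference equations holding at a belief is at most its number of ties. Thus $|S|-1\le\tau$, and the vertex is a corner. It follows that the corners, each paired with a best stable matching there, form a complete set.

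It remains to find a best stable matching at a corner. In each indifference class $E$ of each agent, choose one member to rank first, and order the rest by index. This gives
$$\prod_E|E|\le\prod_E2^{|E|-1}\le2^\tau$$
strict profiles. A matching stable for one of them is stable at the corner. Conversely, a matching stable at the corner remains stable if each agent ranks its partner first within that partner's class.

We therefore apply Fact 2.2 to these profiles, after multiplying the weights by the common denominator of the corner. Doing so at all corners implements pricing for (1). The last claim follows by taking $\tau=d-1$. ∎

### 5.3 Counters and Links

We now develop the lower bound. Fix a power of two $m\ge2$ and put $\varepsilon=1/(8m^3)$. The market will be a disjoint union of small markets whose stable matchings encode integers.

**Definition 5.4.** A *counter* is a sequence $M_0,\dots,M_h$ of perfect matchings on a common set of agents such that:

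1. each $M_{k-1}\triangle M_k$ is a single cycle $\Gamma_k$;
2. the indices of the matchings containing any given pair form an interval;
3. $\Gamma_k$ and $\Gamma_{k+1}$ share an agent.

A pair occurring in some $M_k$ is *native*, and its *birth* is the least such $k$. For a native pair, in every world, we set
$$v_a(b)=-\mathrm{birth}(a,b),\qquad v_b(a)=\mathrm{birth}(a,b).$$
In a matching of native pairs, the *age* of an agent is the birth of its pair.

**Lemma 5.5.** A perfect matching of a counter's native pairs has no native blocking pair if and only if it is one of $M_0,\dots,M_h$.

The proof is in the appendix. We call $k$ the *state* of a counter matched by $M_k$, and use the same letter for a counter and its state. We need two kinds of counters.

**Short counters.** With $q$ agents per side, let $M_k=\{(a_i,b_{i+k\bmod q})\}_i$ for $0\le k<q$. Every agent's age equals the state.

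**Long counters.** These have $2m^2$ states but only $O(m)$ agents. Put $q=2m$. Side $A$ consists of $q$ *residents* and $q+1$ *travellers* $f_0,\dots,f_q$. Side $B$ consists of $q+1$ *seats* on a circle and $q$ further agents $g_1,\dots,g_q$. Initially $f_0$ and the residents occupy the seats, and $f_i$ is matched to $g_i$ for $i\ge1$.

In round $i=1,\dots,q$, traveller $f_i$ first exchanges partners with $f_{i-1}$. It then exchanges partners $q$ times with the occupant of the next seat clockwise. Each exchange is one step.

A traveller visits each seat at most once, and leaves the circle for a new partner whom it keeps. Each resident moves one seat counterclockwise per round, so it never returns to a seat. Consecutive steps share a traveller. Thus the sequence is a counter with $q(q+1)$ steps. We keep its states $0,\dots,2m^2-1$.

For each state $k$, fix a pair $(a^k,b^k)$ born at $k$. These pairs are distinct. Each of $a^k$ and $b^k$ has age at least $k$ exactly when the state is at least $k$.

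**Utilities.** Any integer function $\varphi$ of the state can be realized as the principal's utility from a long counter. Give utility zero to the native pairs other than the $(a^k,b^k)$. Then choose $u(a^k,b^k)$, in increasing order of $k$, so that $u(M_k)=\varphi(k)$.

The utility of the new pair equals $\varphi(k)-\varphi(k-1)$ plus the utilities of the pairs that just ended. So the sum of the absolute utilities in $M_k$ grows by at most $|\varphi(k)-\varphi(k-1)|$ at step $k$. All utilities are therefore $O(m^2\max|\varphi|)$.

**Links.** Let $a$ and $b$ belong to different counters, and let $\alpha,\beta$ be affine functions of the belief. A *link* sets $v_a(b\mid p)=-\alpha(p)$ and $v_b(a\mid p)=\beta(p)$. This pair does not block a native matching exactly when
$$\mathrm{age}(a)>\alpha(p)\ \Longrightarrow\ \mathrm{age}(b)\ge\beta(p).$$
The link is *robustly satisfied* if $\mathrm{age}(a)<\alpha-\varepsilon$ or $\mathrm{age}(b)>\beta+\varepsilon$. It is *robustly violated* if $\mathrm{age}(a)>\alpha+\varepsilon$ and $\mathrm{age}(b)<\beta-\varepsilon$.

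A pair that is neither native nor a link has value $-2m^2-1$ for both members, so it never blocks a native matching.

To enforce $Y\le Y'$ for two long counters, we link $a^k$ of $Y$ to $b^k$ of $Y'$ with $\alpha=\beta=k-\frac12$, for each $k\ge1$. If $Y\le Y'$, all these links are robustly satisfied. Otherwise one is robustly violated.

At the end of the construction we make the instance non-degenerate with the following lemma, which is proved in the appendix. Here and below, $f$ denotes some computable function.

**Lemma 5.6.** Suppose that $1/\varepsilon$ and the numerators and denominators of the agents' values are at most $n^c$. One can add a number in $[0,\varepsilon]$ to each $v_x(y\mid\omega)$ so that the instance becomes non-degenerate and the values have $f(c,d)\log n$ bits. This takes time $f(c,d)\,n^2\log^{O(1)}n$.

The perturbation changes each difference of values by at most $\varepsilon$. It preserves the order of an agent's native partners, whose values are distinct integers. Lemma 5.5 therefore gives the following.

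**Observation 5.7.** Let $M$ be a native matching of the perturbed market. If $M$ is stable at $p$, then every counter is in a state and no link is robustly violated. If every counter is in a state and every link is robustly satisfied, then $M$ is stable at $p$.

### 5.4 Reading a Bit of the Posterior

For $\ell=1,\dots,d-1$, put $\theta_\ell=(m^3-1)\,p(\omega_\ell)$. Let $\hat\theta_\ell$ be the nearest integer, rounding half-integers down. The next gadget can test any of the $3\log_2m$ bits of $\hat\theta_\ell$ using only $O(m)$ agents.

**Lemma 5.8.** Fix a long counter $U$, an index $\ell$, a bit position, and $c\in\{0,1\}$. One can attach four short counters with $O(m)$ agents, and links, with the following properties.

1. If $U>0$ and none of these links is robustly violated, then the chosen bit of $\hat\theta_\ell$ equals $c$.
2. Suppose that $\theta_\ell$ is an integer, and that either $U=0$ or its chosen bit equals $c$. Then some states of the four counters robustly satisfy all these links.

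*Proof.* Write $\theta=\theta_\ell$. Represent integers in $[0,m^3)$ as $m^2i+mj+k$ with digits $0\le i,j,k<m$. Take short counters $O,Z,P,Q$ with $1,2,m+1,m+1$ states, respectively. In particular, $O=0$ always. Add the following links.

(a) Using agent $a^1$ of $U$, add $U>\frac12\Rightarrow Z\ge\frac12$.

(b) For each $i$, add
$$Z>\frac{\theta+1}{m^2(i+1)+3/4}\ \Longrightarrow\ P\ge\frac{\theta-m^2i+3/4}{m}.$$

(c) For each $i$, add
$$Q>\frac{\theta-m^2i+1/4}{m}\ \Longrightarrow\ O\ge\theta-m^2i+\tfrac34 .$$

(d) If the chosen bit lies in the high or low digit, then for each $(i,k)$ giving it the value $1-c$, add
$$P>1+\frac{\theta-m^2i-k-3/4}{m}\ \Longrightarrow\ Q\ge\frac{\theta-m^2i-k+3/4}{m}.$$

(e) If the chosen bit lies in the middle digit, then for each $j$ giving it the value $1-c$, add $P>j+\frac12\Rightarrow Q\ge j+\frac12$.

All agents of a short counter have the same age, so any unused pair can carry a link. There are enough pairs: we need $m$ from $Z$ to $P$, $m$ from $Q$ to $O$, and at most $m^2$ from $P$ to $Q$.

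Let $i_0,j_0,k_0$ be the digits of $\hat\theta_\ell$. Every comparison of a state with a threshold below has slack at least $1/(4m^3+3)>\varepsilon$.

*Part 1.* Link (a) gives $Z=1$. In link (b) for $i_0$, the left threshold is below $1$, since $\theta+1\le m^2(i_0+1)+\frac12$. The right threshold is at least $j_0+\frac1{4m}$. Hence $P\ge j_0+1$.

In link (c) for $i_0$, the left threshold is at most $j_0+1-\frac1{4m}$ and the right threshold is at least $\frac14$. Hence $Q\le j_0$.

If the bit were $1-c$, there would be a link (d) for $(i_0,k_0)$ or a link (e) for $j_0$. Its left threshold is at most $j_0+1-\frac1{4m}$ and its right threshold is at least $j_0+\frac1{4m}$. It would be robustly violated.

*Part 2.* Set $Q=j_0$. Set $(Z,P)=(0,0)$ if $U=0$, and $(Z,P)=(1,j_0+1)$ otherwise. Link (a) is satisfied. In (b), the premise fails if $Z=0$ or $i<i_0$, and otherwise the conclusion holds. In (c), the premise fails if $i\le i_0$, and otherwise the conclusion holds.

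For (d), put $D=\theta-m^2i-k$, which is an integer. The conclusion holds if $D<mj_0$, and the premise fails if $D>m(P-1)$. The only remaining case is $P=j_0+1$ and $D=mj_0$. Then $U>0$ and $(i,k)=(i_0,k_0)$. But in that case the bit equals $c$, so this link was not added.

Likewise, a link (e) can fail only if $U>0$ and $j=j_0$, and that link was not added. ∎

### 5.5 The Reduction

**Theorem 5.9.** Given $d\ge2$ and a circuit $C$ with $N$ inputs and $K$ gates, one can construct a non-degenerate instance with $d$ worlds,
$$n=O\big(dK\,2^{N/(3d-1)}\big)\quad\text{and}\quad L\le f(d)K,$$
in time $f(d)\,n^2K^{O(1)}$. Its optimal public utility is at least $1/d$ if $C$ is satisfiable, and at most $0$ otherwise. The prior is uniform and the principal's utilities do not depend on the world.

*Proof.* Put $\delta=\lceil\log_2d\rceil$, $r=\lceil N/(3d-1)\rceil+\delta$ and $m=2^r$. Consider the lowest $3r-\delta$ bits of each of $\hat\theta_1,\dots,\hat\theta_{d-1}$, together with the $2r$ bits of a number $z\in[0,m^2)$. These are at least $N$ bits. Assign the inputs of $C$ to distinct ones among them. Number the gates $1,\dots,K$ topologically, with the output last.

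**Construction.** For a long counter in state $Y$, call $\lfloor Y/2\rfloor$ its *page* and $Y\bmod2$ its *bit*. We denote the bit by the corresponding lower-case letter.

Take two long counters $Y_-$ and $Y_+$. A *wire* is a long counter $Y$ constrained by $Y_-\le Y\le Y_+$. If $Y_-$ and $Y_+$ have the same page, so do all wires, and an inequality between wires becomes an inequality between their bits. This common page will be $z$.

Each gate $g$ has two wires $Y_g^0,Y_g^1$, where $y_g^c=1$ is meant to say that $g$ has value $c$. It also has an integer *score*.

- *An input assigned to a bit of $z$.* For each $c$, subtract one from the score if $y_g^c$ differs from the indicator that the assigned bit of the page of $Y_g^c$ equals $c$.

- *An input assigned to a bit of $\hat\theta_\ell$.* For each $c$, add a long counter $U_g^c\le Y_g^c$, which is not a wire. Attach to it the gadget of Lemma 5.8 for this bit and the value $c$. The score is
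$$2(U_g^0+U_g^1)-Y_g^0-Y_g^1-1 .$$

- *A gate applying a function $\psi$ to gates $h,h'$.* For all $c,c'\in\{0,1\}$, add a wire $W_g^{cc'}$ constrained to be at most each of $Y_h^c$, $Y_{h'}^{c'}$ and $Y_g^{\psi(c,c')}$. The score is
$$2\sum_{c,c'}w_g^{cc'}-y_g^0-y_g^1-1 .$$

A repeated inequality is imposed only once, so distinct links use distinct pairs. Define
$$\Phi=-10^{K+2}m^2\big(\mathrm{page}(Y_+)-\mathrm{page}(Y_-)\big)+\sum_{g=1}^K10^{K+1-g}\,\mathrm{score}_g+y_K^1 .$$
This is a sum of functions of the states of single long counters. We realize it by utilities on native pairs, as in Section 5.3. Native pairs of short counters have utility zero.

Every non-native pair, including every link, has utility $-1$ minus the sum of the absolute utilities of all native pairs. Thus any matching using such a pair has negative utility. Finally, we apply Lemma 5.6. There are $O(K)$ counters with $O(m)$ agents each, which gives the stated size and time bounds.

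**Unsatisfiable circuits.** Let $M$ be stable at an arbitrary belief $p$, and suppose that $u(M)>0$. Then $M$ is native, so Observation 5.7 applies and $u(M)=\Phi$. Every score is at most $8m^2$. The first term of $\Phi$ therefore forces $Y_-$ and $Y_+$ to have a common page $z$.

Consider the assignment encoded by $\hat\theta_1,\dots,\hat\theta_{d-1},z$. Call $g$ *correct* if $y_g^c=1$ and $y_g^{1-c}=0$, where $c$ is the value of $g$ under this assignment. We claim that if all earlier gates are correct, then $\mathrm{score}_g\le0$, with equality only if $g$ is correct.

- For an input from $z$, this is immediate.
- For an input from $\hat\theta_\ell$, Lemma 5.8 gives $U_g^{1-c}=0$. So the score is at most $Y_g^c-Y_g^{1-c}-1=y_g^c-y_g^{1-c}-1$.
- For any other gate, only the wire $W_g$ indexed by the true values of the predecessors can have bit $1$, and this bit is at most $y_g^c$. Again the score is at most $y_g^c-y_g^{1-c}-1$.

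This proves the claim. It also shows that input gates never have a positive score. Every other gate has score at most $7$. So if $g$ is the first incorrect gate, then
$$\Phi\le-10^{K+1-g}+7\sum_{g'>g}10^{K+1-g'}+1<0 .$$
Hence all gates are correct, and $0<\Phi\le y_K^1$. The assignment therefore satisfies $C$. If $C$ is unsatisfiable, no outcome has positive utility, and neither does any stable policy.

**Satisfiable circuits.** Let $p$ be a belief at which every $\theta_\ell$ is an integer, and choose any page $z$. Set $Y_-=2z$ and $Y_+=2z+1$. Put all wires on page $z$, with bits given by the true computation. Set $U_g^c=Y_g^c$ if $c$ is the value of $g$, and $U_g^c=0$ otherwise. Set the short counters by Lemma 5.8.

All links are robustly satisfied and all scores are zero. This gives a matching that is stable at $p$ and whose utility is the output of $C$.

In particular, each point mass $\mathbf 1_\omega$ admits a stable matching of nonnegative utility. A satisfying assignment is encoded by a page and integers $\theta_\ell\le m^3/2^\delta-1$. Their sum is at most $m^3-1$, so they come from a belief $p^*$. This belief admits a stable matching of utility $1$. The decomposition
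$$\mu=\frac1d\,p^*+\sum_{\omega}\frac{1-p^*(\omega)}d\,\mathbf 1_\omega$$
then gives a stable policy of utility at least $1/d$. ∎

### 5.6 The Optimal Exponent

The input contains $\Theta(n^2)$ numbers. We define $e_d$ as the infimum of all $e\ge2$ such that an optimal public policy for non-degenerate instances with $d$ worlds can be computed in time $n^eL^{O(1)}$.

**Theorem 5.10.** For every $d\ge2$,
$$\gamma\,(3d-1)\le e_d\le3d-1,\qquad\text{and moreover}\qquad\lim_{d\to\infty}e_d/d=3\gamma .$$
Consequently, $e_d=3d-1$ for all $d\ge2$ if and only if $\gamma=1$.

*Proof.* The upper bound is Theorem 5.3. By Theorem 5.9, an algorithm with exponent $e\ge2$ decides circuit satisfiability in time $2^{eN/(3d-1)}K^{O(1)}$. This gives the lower bound.

For the limit, fix $\rho>\gamma$ and consider a pricing call in Theorem 5.3. A corner and a choice of tie-breaking are described by $3(d-1)\log_2n+O(d)$ bits. Given these bits, one can compute the corner and a best stable matching for that tie-breaking, and test whether $u(M\mid p)>y\cdot p$. This takes time $(ndL)^{O(1)}$, with an exponent independent of $d$.

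We can therefore build a circuit of this size that performs the test, with the instance and $y$ hard-wired. A satisfiability algorithm decides whether a suitable column exists, and finds one by fixing the inputs in turn. Thus $e_d\le3\rho(d-1)+c_\rho$, where $c_\rho$ does not depend on $d$. Letting $d\to\infty$ and then $\rho\to\gamma$ proves the limit. ∎

For example, an $n^{4.99}\mathrm{poly}(L)$ algorithm for two worlds would give $\gamma<1$. It would thereby lower the coefficient $3$ for all large $d$, and imply $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$.

The same reduction also rules out fixed-parameter tractability under a standard assumption.

**Corollary 5.11.** Optimal public persuasion on non-degenerate instances is W[P]-hard when parameterized by the number of worlds.

*Proof.* It is W[P]-complete to decide whether a circuit of size $K$ has a satisfying assignment with exactly $k$ ones. Encoding the positions of the ones in binary gives a circuit of polynomial size with $k\lceil\log_2K\rceil$ inputs. Apply Theorem 5.9 with $d=k+1$. ∎

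## 6 Using Private Signals

We return to the type-based model of Section 4.

**Theorem 6.1.** An optimal private policy can be computed in time $2^{T^2/2+O(T\log T)}\mathrm{poly}(d,L)$.

*Proof.* We use two families of nonnegative variables. The variable $\lambda(\omega,X,R)$ is the joint probability of a world, a vertex $X\in\mathcal V$ and an orientation. For each subtype $(s,t)$ of $X$ and sets $D\subseteq G$ of types opposite to $s$, the variable $\kappa_{st}(\omega,X,D,G)$ is the joint probability of $\omega$, $X$, the event $R_s=D$, and the signal $G$ to this subtype.

We maximize $\sum\lambda(\omega,X,R)\,u(X\mid\omega)$ subject to the following constraints, for all values of the free indices:
$$\sum_{X,R}\lambda(\omega,X,R)=\mu(\omega),\tag{2}$$
$$\sum_{G\supseteq D}\kappa_{st}(\omega,X,D,G)=\sum_{R:\,R_s=D}\lambda(\omega,X,R),\tag{3}$$
$$\sum_\omega\sum_{D\subseteq G}\kappa_{st}(\omega,X,D,G)\big(v_s(t\mid\omega)-v_s(t'\mid\omega)\big)\ge0\qquad(t'\in G).\tag{4}$$

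*From a solution to a policy.* In world $\omega$, draw $(X,R)$ with probability $\lambda(\omega,X,R)/\mu(\omega)$. For each subtype $(s,t)$, draw $G$ with probability proportional to $\kappa_{st}(\omega,X,R_s,G)$, and send it to all agents of that subtype. These draws may be coupled arbitrarily. Using one common uniform variable keeps the number of joint signals small.

By (3), the posterior of such an agent is proportional to $\sum_D\kappa_{st}(\cdot,X,D,G)$. By (4), it declines every type in $G\supseteq R_s$. So the policy is stable by Observation 4.1.

*From a policy to a solution.* For each matching $M$ used by a stable policy, fix one representative of each subtype present in $M$. Run the policy. Let $R$ be an orientation witnessing stability, and let $G_{st}$ be the set of types declined by the representative of $(s,t)$. Then $G_{st}\supseteq R_s$.

Using fresh randomness, draw $X\in\mathcal V$ from a fixed convex decomposition of the count matrix of $M$. Define $\lambda$ and $\kappa$ as the resulting joint probabilities. Constraints (2) and (3) hold, and expected utility is unchanged.

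The pair $(X,G_{st})$ depends only on the representative's information and the fresh randomness. Hence the left side of (4) is a nonnegative combination of posterior value differences at which the representative declines $t'$. So (4) holds too.

*Running time.* The program has $d\,2^{O(T\log T)}$ rows, and the same bound holds for the number of $\kappa$-columns and slack columns. These columns can be priced by inspection.

For fixed $\omega$ and $X$, pricing the $\lambda$-columns means maximizing a sum $\sum_sF_s(R_s)$ over orientations, where each $F_s$ is an explicit table. Process the types alternately from the two sides. For each orientation of the pairs joining a processed type to an unprocessed one, store the best partial sum. After $i$ types from one side and $j$ from the other, with $|i-j|\le1$, the number of these pairs is
$$i(T-j)+j(T-i)\le(T^2+1)/2 .$$
Each step thus examines $2^{T^2/2+O(T)}$ possibilities. Fact 2.1 completes the proof. ∎

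The quadratic power of $T$ is needed for both kinds of signals. The proof is in the appendix.

**Theorem 6.2.** Under SH, there is no $\epsilon>0$ for which an optimal public policy, or an optimal private policy, can be computed in time $2^{O(T^{2-\epsilon})}\mathrm{poly}(d,L)$.

## 7 Conclusion

For public persuasion on non-degenerate instances with $d$ worlds, the exponent $3d-1$ is achievable. It is optimal for all $d\ge2$ exactly when $\gamma=1$. If $\gamma<1$, we determine only the limit of $e_d/d$, and not each $e_d$.

Two questions remain. Our reduction uses utilities whose bit length is linear in the circuit size, and we have not shown the same equivalence for polynomially bounded utilities. For agent types, we have not determined whether time $2^{o(T^2)}\mathrm{poly}(d,L)$ is possible.

## Appendix A: Omitted Proofs

### Proof of Lemma 5.5

The native pairs of any one agent occupy disjoint intervals of indices. Consider a native pair $(a,b)\notin M_k$. If it is born after $k$, then $a$ prefers $M_k(a)$. If it ends before $k$, then $b$ prefers $M_k(b)$. So it does not block $M_k$.

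Conversely, let $M$ be native with no native blocking pair, and let $k$ be the largest age in $M$. Let $S_j$ be the set of agents on $\Gamma_j,\dots,\Gamma_k$, with $S_{k+1}=\varnothing$. We prove by downward induction on $j\ge1$ that $M$ agrees with $M_k$ on $S_j$.

Assume this for $j+1$. Then agents in $S_{j+1}$ have age greater than $j$. All other agents have age at most $j$, because a pair born at $i\in(j,k]$ lies on $\Gamma_i$.

Call an agent *late* if its age is at least $j$. Some agent of $\Gamma_j$ is late: by the choice of $k$ if $j=k$, and by condition 3 otherwise. Lateness propagates around $\Gamma_j$, as follows.

- Let $a\in A$ be late and on $\Gamma_j$, and put $b=M_{j-1}(a)$. Then $a$ strictly prefers $b$ to $M(a)$. As $(a,b)$ does not block, the pair of $b$ in $M$ is born after $(a,b)$. Since $(a,b)\in M_{j-1}$, that birth is at least $j$, so $b$ is late.

- Let $b\in B$ be late and on $\Gamma_j$, and put $a=M_j(b)$. If $b\notin S_{j+1}$, its age is exactly $j$, so $M(b)=a$ and $a$ is late. If $b\in S_{j+1}$, the pair $(a,b)$ is broken at some step in $(j,k]$. Then $a\in S_{j+1}$, so $a$ is late.

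Thus all agents of $\Gamma_j$ are late. Those outside $S_{j+1}$ have age exactly $j$. They are matched as in $M_j$, and hence as in $M_k$. This completes the induction.

Finally, agents outside $S_1$ have age $0$, and they have the same partners in $M_0$ and $M_k$. So $M=M_k$. ∎

### Proof of Lemma 5.6

Assign a distinct prime to each of the $2dn^2$ triples $(x,y,\omega_h)$, using the smallest primes. We will choose constants $c_1,\dots,c_d\ge c$ in order, depending only on $c$ and $d$. Let $q(x,y,h)$ be the least power of the assigned prime that exceeds $n^{c_h}$. Add $1/q(x,y,h)$ to $v_x(y\mid\omega_h)$.

Fix orderings as in Definition 5.1. We show by induction on $h$ that the first $h$ coordinates of any $h$ consecutive differences have a nonzero determinant. The case $h=0$ is trivial.

The chosen differences are edges of disjoint paths on the vertices $(x,y)$. So some vertex $(x,y)$ occurs in exactly one of them. Put $q=q(x,y,h)$, and let $\pi$ be its prime. The determinant equals
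$$\pm D'/q+D''.$$
Here $D'$ is the minor obtained by deleting that row and column $h$, which is nonzero by induction. The term $D''$ is the determinant with this one perturbation omitted.

Let $J$ be the product of the denominators of the $2h^2$ unperturbed values in the matrix, with repetition. All other perturbations use other primes, so the denominator of $JD''$ is coprime to $\pi$. If the determinant vanished, $q$ would therefore divide the numerator of $JD'$.

This numerator is a nonzero integer, and it involves perturbations only from worlds $1,\dots,h-1$. Its absolute value is at most $n^{c'}$, for some $c'$ computable from $c,d,c_1,\dots,c_{h-1}$. Taking $c_h=\max(c,c')$ rules this out.

The primes are found by a sieve, and the bounds on time and bit length follow. ∎

### Proof of Theorem 6.2

A CNF formula of length $\Lambda$ can be converted in polynomial time into an equisatisfiable formula with at most $N=O(\Lambda)$ variables and clauses. We may assume that each clause has between one and three literals, on distinct variables, and that each variable occurs at most three times.

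**Grouping.** We group variables and clauses by greedy colouring, in the manner of Cygan et al. (2017). Colour the variables with seven colours so that variables in a common clause get different colours. Split the colour classes into $O(\sqrt N)$ groups of size $O(\sqrt N)$.

Say that two clauses conflict if they meet a common variable group. Each clause has $O(\sqrt N)$ conflicts, so the clauses can be divided into $O(\sqrt N)$ conflict-free groups. A variable group and a clause group now share at most one occurrence of a literal. In particular, each clause group has size $O(\sqrt N)$.

Create an *active* agent in $A$ for each variable group, and one in $B$ for each clause group. Each active agent $x$ has a family $\mathcal F_x$ of sets of opposite active agents.

- For a variable group, each assignment to its variables contributes one set. It contains all clause groups except those sharing a false occurrence with this group.
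- For a clause group, each choice of one literal per clause contributes one set. It contains all variable groups except those sharing a chosen occurrence with this group.

The formula is satisfiable exactly when there are $S_x\in\mathcal F_x$ such that
$$b\in S_a\ \text{ or }\ a\in S_b\qquad\text{for all active }a\in A,\ b\in B.\tag{5}$$

**The instance.** Give each active agent its own *passive* partner on the other side, and let $M^*$ be the resulting matching. Every agent is its own type, so $T=n=O(\sqrt N)$. The principal gets $0$ from pairs of $M^*$ and $-1$ from all other pairs.

The worlds are $\omega_0$ and all pairs $(x,S)$ with $S\in\mathcal F_x$, under the uniform prior. Thus $d=2^{O(\sqrt N)}$. All values held by or assigned to passive agents are zero. For opposite active agents $x$ and $y$, let
$$v_x(y\mid\omega_0)=1,\qquad v_x\big(y\mid(x,S)\big)=\begin{cases}-1&y\in S,\\ n&y\notin S,\end{cases}$$
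and let $v_x(y\mid\omega)=0$ in all other worlds.

**Correctness.** Suppose that (5) holds. Send one public signal in $\omega_0$ and in all the worlds $(x,S_x)$, reveal every other world, and always select $M^*$. After the pooled signal, each active $x$ has value $0$ for every member of $S_x$. So (5) gives stability. In a revealed world $(x,S)$, all agents other than $x$ are completely indifferent, so no pair blocks. This public policy has utility $0$.

Conversely, suppose that a stable private policy has utility $0$. It always selects $M^*$. Fix a joint signal that is sent with positive probability in $\omega_0$. Each agent's posterior then gives positive probability to $\omega_0$. Let $G_x$ be the set of opposite active agents that $x$ declines.

Suppose that $G_x$ is contained in no member of $\mathcal F_x$. Then $\sum_{y\in G_x}v_x(y\mid\omega)$ is positive in $\omega_0$ and nonnegative in every world. Its posterior mean is positive, which contradicts the definition of $G_x$. Hence $G_x\subseteq S_x$ for some $S_x\in\mathcal F_x$, and stability gives (5).

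So for both kinds of signals, the optimum is $0$ exactly when the formula is satisfiable. An algorithm as in the theorem, where we may assume $\epsilon\le1$, would decide satisfiability in time $2^{O(\Lambda^{1-\epsilon/2})}$. This contradicts SH. ∎
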